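# Sharp Schauder estimates of all orders for fractional Bessel and Calogero–Moser operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the Schauder and Hölder estimates of Betancor, Castro and Stinga for the fractional Bessel equation hold, for all positive Bessel parameters, powers and orders of smoothness. On the half-line the only obstruction is a discrete set of resonances, at which we compute the logarithmic loss. We solve the same problem on half-spaces, orthants and arbitrary Weyl chambers, where the obstruction is a threshold instead. We then give spaces, defined by local approximation, in which the estimates hold with no exceptions. We also prove local estimates up to the boundary and a boundary Harnack inequality of every order.

## 1. Introduction

### Known results

Let $\Delta_\lambda=-d^2/dx^2+\lambda(\lambda-1)/x^2$ on $(0,\infty)$, with $\lambda>0$. For $0<s<1$, let $C^s_+$ be the space of $s$-Hölder functions with $|f(x)|\le Cx^s$. Betancor, Castro and Stinga [2, Theorem A] proved the following for $\alpha,\sigma>0$.

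* $\Delta_\lambda^{-\sigma}:C^\alpha_+\to C^{\alpha+2\sigma}_+$ is bounded if $\alpha+2\sigma<\min(\lambda,1)$.
* $\|\Delta_\lambda^\sigma u\|_{C^\alpha_+}\le C\|u\|_{C^{\alpha+2\sigma}_+}$ if $\alpha+2\sigma<1\le\lambda$ and $\int|u|(1+x)^{-1-2\sigma}dx<\infty$.

They also asked for a boundary Harnack inequality.

The widest range of smoothness I know of in later work is due to Bui [5]. On orthants he identified the Campanato versions of $C^s_+$ with duals of Bessel Hardy spaces, and bounded the Riesz transforms on them, for $s<\min_i\lambda_i$. In view of this and of the abstract theory of Besov spaces attached to an operator [4], I claim no novelty for orthants when both exponents lie below $\min_i\lambda_i$.

The case $\lambda=1$ is the Dirichlet Laplacian. There odd reflection is available, and a logarithmic boundary term appears in [6]. Sobolev norms on half-spaces are compared in [8], and further pointwise formulas are given in [3]. Boundary Harnack inequalities for subordinate killed Brownian motion, and for classes of jump kernels decaying at the boundary of a half-space, are proved in [10].

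### Setting

Let $\Phi\subset\mathbb R^n$ be a nonempty reduced root system of unit vectors, not necessarily spanning. Let $G$ be its reflection group and $\Phi_+$ a positive subsystem. "Invariant" always means $G$-invariant. Fix invariant multiplicities $\lambda_\beta>0$ and put
$$
\Omega=\{x:\beta\cdot x>0\ \ \forall\beta\in\Phi_+\},\qquad
L=-\Delta+\sum_{\beta\in\Phi_+}\frac{\lambda_\beta(\lambda_\beta-1)}{(\beta\cdot x)^2}.
$$
This is the rational Calogero–Moser operator; its self-adjoint realization is specified in §2. For $n=1$ it is the operator $\Delta_\lambda$ of [2]. Coordinate roots give the Bessel operators on half-spaces and orthants. Write
$$
w(x)=\prod_{\Phi_+}|\beta\cdot x|^{\lambda_\beta},\quad d(x)=\operatorname{dist}(x,\partial\Omega),\quad
\lambda_*=\min\lambda_\beta,\quad |\lambda|=\sum_{\Phi_+}\lambda_\beta,\quad N=n+2|\lambda|.
$$

Let $\Pi_D$ be the space of polynomials of degree at most $D$. Set $\mathcal P_D=\{wP:P\in\Pi_D\text{ invariant}\}$ and $\mathcal P=\bigcup_D\mathcal P_D$. For $n=1$, the space $\mathcal P$ is spanned by the powers $x^s$ with
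$$s\in\mathcal R:=\{\lambda,\lambda+2,\lambda+4,\dots\}.$$

For $f\in C(\overline\Omega)$ and a space of functions $X$, let
$$E(f,X;x,r)=\inf_{p\in X}\ \sup_{\Omega\cap B(x,r)}|f-p|,\qquad x\in\overline\Omega,\ r>0.$$
For $s>0$ put $D_s=2^{|G|}|G|(\lfloor s\rfloor+1)$. Define $C^s_+$ and $\Lambda^s$ by the finiteness of
$$
\|f\|_{C^s_+}=\sup_\Omega d^{-s}|f|+\sup_{x,r}r^{-s}E(f,\Pi_{\lfloor s\rfloor};x,r),
\qquad
[f]_s=\sup_{x,r}r^{-s}E(f,\mathcal P_{D_s};x,r),
$$
respectively. By the classical Campanato characterization [12], the second term of $\|f\|_{C^s_+}$ is equivalent to the Hölder seminorm of order $s$, or to the Zygmund seminorm if $s\in\mathbb N$. For $n=1$ and $s<1$ we recover the space of [2].

Powers of $L$ act on growing functions modulo $\mathcal P$, just as powers of $-\Delta$ act modulo polynomials (compare [7]). We write $F\equiv L^zf$ for this relation, which is defined in §2. It is equivalent to $f\equiv L^{-z}F$. Corollary 3 shows that no ambiguity remains in a range strictly containing that of [2].

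### Results

For $a,b>0$ put $z=(a-b)/2$. We say that **$S(a,b)$ holds** if every $f\in C^a_+$ admits $F\in C^b_+$ with $F\equiv L^zf$. The Schauder estimate corresponds to $S(\alpha,\alpha+2\sigma)$, and the Hölder estimate to $S(\alpha+2\sigma,\alpha)$.

**Theorem 1 (the exact range).** Let $a,b>0$.

1. If $n=1$, then $S(a,b)$ holds if and only if $b\notin\mathcal R$ or $a\in\mathcal R$.
2. If $n\ge2$, then $S(a,b)$ holds if and only if $b<\lambda_*$ or $z\in\mathbb N_0$.
3. If $n=1$ and $b=\lambda+2J\in\mathcal R$, then every $f\in C^a_+$ admits $F\equiv L^zf$ with
$$
\Big|F(x)-\kappa\,x^b\int_x^1\frac{f(y)}{y^{a+1}}\,dy\Big|\le C\|f\|_{C^a_+}x^b,
\qquad
\kappa=\frac{2(-1)^J4^z\,\Gamma(\frac{a+\lambda+1}2)}{J!\,\Gamma(\lambda+J+\frac12)\,\Gamma(\frac{\lambda-a}2)}.
$$
If $a\notin\mathcal R$, a choice $F\in C^b_+$ exists exactly when the integral is bounded on $(0,\infty)$.

Whenever $S(a,b)$ holds, $F$ can be chosen linearly in $f$ with $\|F\|_{C^b_+}\le C\|f\|_{C^a_+}$.

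Thus, for non-integer $\sigma>0$, the hypothesis $\alpha+2\sigma<\min(\lambda,1)$ of [2] is replaced by the necessary and sufficient condition $\alpha+2\sigma\notin\mathcal R$. In the scale $\Lambda^s$ all exceptions disappear.

**Theorem 2 (estimates of all orders).** For all $a,b>0$, the map
$$L^{(a-b)/2}:\Lambda^a/\mathcal P_{D_a}\to\Lambda^b/\mathcal P_{D_b}$$
is an isomorphism. Moreover,
$$\|f\|_{C^s_+}\asymp[f]_s+\sup d^{-s}|f|\qquad(s>0).\tag{1}$$
If $s>|\lambda|$ and $u\in\Lambda^s$, then $u/w$ extends to a function on $\mathbb R^n$ that is locally Hölder–Zygmund of order $s-|\lambda|$.

Write $W_t=e^{-tL}$.

**Corollary 3 (pointwise operators).** Let $\alpha,\sigma>0$ and $s=\alpha+2\sigma$.

(a) If $s<\lambda_*$ and $f\in C^\alpha_+$, then $\Gamma(\sigma)^{-1}\int_0^\infty W_tf\,t^{\sigma-1}dt$ converges absolutely. It defines a bounded operator $C^\alpha_+\to C^s_+$.

(b) If $\sigma<1$, $\alpha<\lambda_*$ and $u\in C^s_+$, then $\Gamma(-\sigma)^{-1}\int_0^\infty(W_tu-u)\,t^{-1-\sigma}dt$ converges absolutely. It defines a bounded operator $C^s_+\to C^\alpha_+$. For $n=1$ this is an isomorphism if and only if $s\ne\lambda$. For $n\ge2$ it is an isomorphism if and only if $s<\lambda_*$.

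For the local theory fix $\sigma>0$ and put
$$\|u\|_*=\int_\Omega|u(y)|\,w(y)(1+|y|)^{-N-2\sigma}dy.$$
Let $V\Subset U$ be invariant open subsets of $\mathbb R^n$, for instance balls centred at $0$. For $\|u\|_*<\infty$, we say that $L^\sigma u=f$ in $U$ if $\int_\Omega uL^\sigma\phi=\int_\Omega f\phi$ whenever $\phi=wg$ with $g\in C_c^\infty(U)$ invariant. These test functions may reach $\partial\Omega$, which encodes the boundary condition. Solutions in the $L^2$-domain of $L^\sigma$ are included.

**Theorem 4 (local estimates and boundary Harnack).** Let $\alpha>0$, $f\in\Lambda^\alpha\cap L^\infty$, and $L^\sigma u=f$ in $U$. Then $u=F+wh$ a.e. in $V\cap\Omega$, where $h\in C^\infty(V)$ is invariant and
$$
[F]_{\alpha+2\sigma}+\|F\|_\infty\le C[f]_\alpha,\qquad
\|h\|_{C^j(V)}\le C_j(\|u\|_*+\|f\|_\infty)\quad(j\ge0).
$$
If $\sigma<1$, $f=0$ and $u\ge0$ on $\Omega$, then also
$$C^{-1}\|u\|_*\le u/w\le C\|u\|_*\quad\text{in }V\cap\Omega.$$
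The constants may depend on $U$ and $V$, but not on $u$ or $f$.

In particular, the quotient of two nontrivial nonnegative $L^\sigma$-harmonic functions is smooth and bounded below up to the boundary, corners included. The case $n=1$ answers the question in [2]. On half-spaces the two-sided bound overlaps with [10].

To my knowledge, the exact ranges, the resonance formula, the description of $\Lambda^s$ at all orders and the higher-order boundary estimates are new for general $\lambda$. The semigroup method is that of [2] and its predecessors. The additional ingredient is local approximation by $\mathcal P_D$, which Lemma 6 makes uniform near walls and corners.

## 2. Preliminaries

We use the following facts of Dunkl theory; see [11] and [1, §§2–4].

**The transform.** For invariant smooth $g$ one has $L(wg)=-w\Delta_{\rm D}g$. Here $\Delta_{\rm D}$ is the Dunkl Laplacian, which is symmetric for $w^2dx$ and lowers polynomial degree by two.

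Let $\mathcal S_\lambda=\{wg|_\Omega:g\text{ invariant and Schwartz}\}$, with the Schwartz topology. For $\phi=wg$, let $\hat\phi$ be the Dunkl transform of $g$. This transform maps $\mathcal S_\lambda$ isomorphically onto the invariant Schwartz functions, satisfies Plancherel's identity, and turns $L$ into multiplication by $|\xi|^2$. This defines the self-adjoint operator $L$ and its functional calculus. For $n=1$ it is the Hankel calculus of [2]. The $\xi$-derivatives of the Dunkl kernel at $\xi=0$ are polynomials in $x$.

**The heat kernel.** Summing the Dunkl heat kernel over $G$ gives
$$W_tf(x)=w(x)\int_\Omega k_t(x,y)f(y)w(y)\,dy,\qquad W_tw=w.$$
The kernel $k_t$ is smooth on $\mathbb R^n\times\mathbb R^n$, symmetric, and invariant in each variable. Put
$$w_r(x)=\prod_{\Phi_+}(|\beta\cdot x|+r)^{\lambda_\beta},\qquad v_t(x,y)=t^{n/2}\max\{w_{\sqrt t}(x),w_{\sqrt t}(y)\}^2\ge t^{N/2}.$$
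For $x,y\in\overline\Omega$ the distance between their orbits is $|x-y|$. The bounds of Anker, Dziubański and Hejna [1, §4] therefore give
$$
|\partial_t^j\partial_x^\gamma\partial_y^{\gamma'}k_t(x,y)|\le\frac{Ce^{-c|x-y|^2/t}}{t^{j+(|\gamma|+|\gamma'|)/2}\,v_t(x,y)},
\qquad
k_t(x,y)\ge\frac{c\,e^{-C|x-y|^2/t}}{v_t(x,y)}.\tag{2}
$$
Since $w/w_r\le(d/(d+r))^{\lambda_*}$, it follows that
$$
|t^j\partial_t^jW_tf(x)|\le C\Big(\frac{d(x)}{d(x)+\sqrt t}\Big)^{\lambda_*}t^{-n/2}\int_\Omega e^{-c|x-y|^2/t}|f(y)|\,dy,\tag{3}
$$
$$
|\partial^\gamma(W_tf/w)(x)|\le Ct^{-|\gamma|/2}\,w_{\sqrt t}(x)^{-1}\|f\|_\infty\qquad(x\in\mathbb R^n).\tag{4}
$$
Using $d(y)\le d(x)+|x-y|$ in (3), we get
$$
|f|\le d^a\quad\Longrightarrow\quad|t^j\partial_t^jW_tf|\le Cd^{\lambda_*}(d+\sqrt t)^{a-\lambda_*}.\tag{5}
$$

**Powers modulo $\mathcal P$.** Let $\mathcal Z=\{\phi\in\mathcal S_\lambda:\hat\phi\in C_c^\infty(\mathbb R^n\setminus\{0\})\}$. Each $L^z$, $z\in\mathbb R$, is a bijection of $\mathcal Z$. For functions $f,F$ bounded by polynomials, define
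$$
F\equiv L^zf\quad\Longleftrightarrow\quad\int_\Omega F\phi=\int_\Omega f\,L^z\phi\quad\text{for all }\phi\in\mathcal Z.
$$
We will use the following immediate fact.

$(*)$ If $\Psi_i\to\Psi$ in $C^\infty_{\rm loc}(0,\infty)$ and $\phi\in\mathcal Z$, then $\Psi_i(L)\phi\to\Psi(L)\phi$ in $\mathcal S_\lambda$.

**Lemma 5.**

(a) A polynomially bounded $F$ annihilates $\mathcal Z$ if and only if $F\in\mathcal P$.

(b) $\mathcal P\cap\Lambda^s=\mathcal P_{D_s}$.

(c) Suppose that $s<\lambda_*$, or that $n=1$ and $s\notin\mathcal R$. If $p\in\mathcal P$ and $|p|\le Cd^s$, then $p=0$.

*Proof.* (a) If $p\in\mathcal P$ and $\phi\in\mathcal Z$, then $\int p\phi=\int(L^mp)L^{-m}\phi=0$ for large $m$.

Conversely, let $F$ annihilate $\mathcal Z$. The functional $\hat\phi\mapsto\int F\phi$, preceded by averaging over $G$, is a tempered distribution supported at $0$. Hence $\int F\phi$ is a fixed finite combination of the numbers $\partial^\gamma\hat\phi(0)$. It therefore equals $\int_\Omega wP\phi$ for a polynomial $P$, which averaging makes invariant. Since $C_c^\infty(\Omega)\subset\mathcal S_\lambda$, we have $F=wP$ a.e.

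(b) Let $p=wP$ with $e=\deg P>D_s$. As $r\to\infty$, the functions $r^{-|\lambda|-e}p(r\,\cdot)$ converge uniformly on $B(0,1)$ to a function outside $\mathcal P_{D_s}$. So $E(p,\mathcal P_{D_s};0,r)\ge cr^{|\lambda|+e}$ for large $r$, and $|\lambda|+e>s$.

(c) Letting $r\to0$ and $r\to\infty$ in $p(rx)$ shows that $p$ is homogeneous of degree $s$. Under either hypothesis no nonzero element of $\mathcal P$ has that degree. ∎

## 3. Approximation by invariant polynomials

**Lemma 6.** Let $M\in\mathbb N_0$ and $K=(M+1)|G|$. Let $g$ be smooth and invariant on $\bigcup_{\tau\in G}B(\tau x,\rho)$, with $\rho^{|\gamma|}|\partial^\gamma g|\le A$ there for $|\gamma|\le K$. Then there is an invariant polynomial $P$ of degree at most $2^{|G|}K$ such that
$$|g(y)-P(y)|\le CA\,(|y-x|/\rho)^{M+1}\qquad\text{for }|y-x|\le\rho/2.$$
The constant is independent of $x\in\mathbb R^n$ and $\rho>0$.

*Proof.* We first recall a form of Kergin interpolation [9]. For $h\in C^\infty(\mathbb R^n)$ and points $e_1,\dots,e_K$, with repetitions allowed, there is a polynomial $Q$ of degree less than $K$ such that
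$$|h(y)-Q(y)|\le C\|D^Kh\|_\infty\prod_i|y-e_i|.\tag{6}$$
For $K=0$ take $Q=0$. For the induction step, write
$$h(y)=h(e_1)+\sum_\nu(y-e_1)_\nu\int_0^1\partial_\nu h(e_1+\theta(y-e_1))\,d\theta$$
and apply the induction hypothesis to the integrals, with nodes $e_2,\dots,e_K$.

Now scale so that $\rho=A=1$. Join two points of the orbit $Gx$ if their distance is less than $3$. Each connected component $Y$ has diameter at most $3|G|$, and has distance at least $3$ from $Gx\setminus Y$.

Fix $e\in Y$. List $Gx\setminus Y$ as $a_1,\dots,a_l$ with $\delta_i=|a_i-e|$ nondecreasing, and define the polynomial
$$q_Y(y)=\prod_{i=1}^l\big(|y-a_i|/\delta_i\big)^{2^iK}.$$
On the $1$-neighbourhood of $Y$ we have $|y-a_i|\asymp\delta_i$. So $q_Y$ and $1/q_Y$ are uniformly bounded there, as are their derivatives up to order $K$.

On $B(a_i,1)$, the ratio $|y-a_j|/\delta_j$ is at most $\delta_i$ for $j<i$ and at most $3$ for $j>i$. Since $\sum_{1\le j<i}2^j=2^i-2$, this gives
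$$|q_Y(y)|\le C\delta_i^{-2K}|y-a_i|^{M+1}\qquad\text{on }B(a_i,1).\tag{7}$$

Take a cutoff $\chi_Y$ with uniformly bounded derivatives, supported in the $1$-neighbourhood of $Y$ and equal to $1$ on its $\frac12$-neighbourhood. Apply (6) to $\chi_Yg/q_Y$, using $K$ nodes from $Y$ in which each point occurs at least $M+1$ times. The resulting polynomial $Q_Y$ satisfies $|Q_Y(y)|\le C(1+|y-e|)^K$ everywhere, and
$$|g-q_YQ_Y|(y)\le C|y-a|^{M+1}\qquad(a\in Y,\ |y-a|\le\tfrac12).$$
By (7), also $|q_YQ_Y|(y)\le C|y-a_i|^{M+1}$ on $B(a_i,1)$.

Hence $P_0=\sum_Yq_YQ_Y$ satisfies $|g-P_0|(y)\le C|y-a|^{M+1}$ for every $a\in Gx$ and $|y-a|\le\frac12$. Its degree is at most $2^{|G|}K$, because $l<|G|$. Let $P$ be the average of $P_0$ over $G$. ∎

**Proof of (1).** Let $M=\lfloor s\rfloor$, and let $(X,X')$ be the pair $(\Pi_M,\mathcal P_{D_s})$ in either order. We claim that for $p\in X$ and $r\le\rho\le d(x)/2$,
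$$E(p,X';x,r)\le C(r/\rho)^{M+1}\sup_{B(x,\rho)}|p|.\tag{8}$$
We may assume $r\le\rho/2$. On $B(x,\rho)$ we have $|\partial^\gamma w^{\pm1}|\le C\rho^{-|\gamma|}w(x)^{\pm1}$. On the same ball, polynomials of bounded degree satisfy $|\partial^\gamma P|\le C\rho^{-|\gamma|}\sup|P|$. If $X=\mathcal P_{D_s}$, then (8) follows from Taylor's theorem. If $X=\Pi_M$, extend $p/w$ invariantly to the disjoint balls $B(\tau x,\rho)$, apply Lemma 6, and multiply by $w$.

Suppose now that $|f|\le d^s$ and $E(f,X;x,r)\le r^s$ for all $x,r$. It suffices to show that $E(f,X';x,r)\le Cr^s$. If $r\ge d(x)/2$, approximate by $0$.

Otherwise let $r_j=2^jr$ for $0\le j\le l$, where $d(x)/4<r_l\le d(x)/2$. Let $p_j\in X$ be a best approximation to $f$ on $B(x,r_j)$, and put $p_{l+1}=0$. Then $|p_j-p_{j+1}|\le Cr_j^s$ on $B(x,r_j)$. Apply (8) to each term of $p_0=\sum_j(p_j-p_{j+1})$ to obtain
$$E(f,X';x,r)\le r^s+C\sum_j2^{-j(M+1)}r_j^s\le Cr^s.\qquad∎$$

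## 4. Proof of Theorem 2

**Lemma 7.** Every $f\in\Lambda^a$ is polynomially bounded. With $m=D_a$,
$$\|t^m\partial_t^mW_tf\|_\infty\le C[f]_a\,t^{a/2}.$$

*Proof.* Fix a ball $B^*\Subset\Omega\cap B(0,1)$. For $x\in\overline\Omega$, the ball $x+rB^*$ lies in $\Omega\cap B(x,r)$, and $w\asymp w_r(x)$ on it. Also $w\le Cw_r(x)$ on $B(x,2r)$. Equivalence of norms on $\Pi_{D_a}$ therefore gives
$$\sup_{\Omega\cap B(x,2r)}|p|\le C_0\sup_{\Omega\cap B(x,r)}|p|\qquad(p\in\mathcal P_{D_a}).$$

Let $p_j\in\mathcal P_{D_a}$ be a best approximation to $f$ on $B_j=\Omega\cap B(x,2^jr)$. Applying the last inequality to $p_{j+1}-p_0$ gives
$$\sup_{B_{j+1}}|f-p_0|\le(1+C_0)[f]_a(2^{j+1}r)^a+C_0\sup_{B_j}|f-p_0|.$$
By iteration, $|f(y)-p_0(y)|\le C[f]_ar^a(1+|y-x|/r)^{C}$ on $\Omega$.

Take $r=\sqrt t$. Since $\partial_t^mW_tp_0=W_t(-L)^mp_0=0$, the lemma follows from (3) applied to $f-p_0$. ∎

Fix $a,b>0$, $z=(a-b)/2$ and $m=D_a$, so that $m>z$. For $f\in\Lambda^a$ and $j\in\mathbb Z$ define
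$$
F_j=wg_j=\frac1{\Gamma(m-z)}\int_{4^j}^{4^{j+1}}t^{m-z}(-\partial_t)^mW_tf\,\frac{dt}t.
$$
The semigroup law gives $\partial_t^mW_tf=W_{t/2}\big(\partial_\tau^mW_\tau f|_{\tau=t/2}\big)$. By (4) and Lemma 7, $g_j$ is smooth and invariant on $\mathbb R^n$, and
$$|\partial^\gamma g_j(x)|\le C_\gamma[f]_a\,2^{j(b-|\gamma|)}\,w_{2^j}(x)^{-1}.\tag{9}$$

Let $M=\lfloor b\rfloor$. Let $T_j$ be the Taylor polynomial of $g_j$ at $0$ of degree $M$; it is invariant. By (9),
$$|F_j|\le C[f]_a2^{jb},\qquad|g_j-T_j|\le C[f]_a|x|^{M+1}2^{j(b-|\lambda|-M-1)}.$$
Hence the series
$$F=\sum_{j<0}F_j+\sum_{j\ge0}(F_j-wT_j)\tag{10}$$
converges locally uniformly, and its partial sums are dominated by a fixed polynomial.

The multipliers $\Gamma(m-z)^{-1}\int_{4^{-i}}^{4^i}t^{m-z}\mu^me^{-t\mu}\,dt/t$ tend to $\mu^z$ in $C^\infty_{\rm loc}(0,\infty)$. So $(*)$ and Lemma 5(a) give $F\equiv L^zf$.

Fix $x\in\overline\Omega$ and $r>0$. If $2^j<2r$, approximate $F_j$ by $0$. If $2^j\ge2r$, apply Lemma 6 to $g_j$ with $\rho=2^j$, using that $w\le w_\rho\asymp w_\rho(x)$ on $B(x,\rho)$. Summing and passing to the limit, we obtain
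$$
E(F,\mathcal P_{D_b};x,r)\le C[f]_a\Big(\sum_{2^j<2r}2^{jb}+\sum_{2^j\ge2r}2^{jb}(r/2^j)^{M+1}\Big)\le C[f]_ar^b.\tag{11}
$$

Thus $[F]_b\le C[f]_a$. By Lemma 5(a,b), $L^z$ is a well-defined bounded map between the quotient spaces. Exchanging $a$ and $b$ gives its inverse.

Finally take $a=b=s>|\lambda|$ and $f=u$, so that $u-F\in\mathcal P$. By (9), $\|\partial^\gamma g_j\|_\infty\le C2^{j(s-|\lambda|-|\gamma|)}$. Hence $\sum_{j\ge0}(g_j-T_j)$ is smooth. The argument for (11), with ordinary Taylor polynomials, shows that $\sum_{j<0}g_j$ is Hölder–Zygmund of order $s-|\lambda|$. ∎

## 5. Proof of Theorem 1

Let $\|f\|_{C^a_+}\le1$, so that $[f]_a\le C$ by (1). We keep the notation of §4.

Suppose a series $\sum_j(F_j-p_j)$ with $p_j\in\mathcal P_{D_b}$ converges pointwise. Its sum differs from (10) by an element of the finite-dimensional space $\mathcal P_{D_b}$. It is therefore another representative of $L^zf$, with the same seminorm $[\,\cdot\,]_b$. By (1), to prove $S(a,b)$ with the norm bound it suffices to find such a sum bounded by $Cd^b$. All our choices will be linear in $f$.

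### 5.1. The case $b<\lambda_*$

By (9), $|F_j|\le C2^{jb}\min(1,2^{-j}d)^{\lambda_*}$. Hence $\sum_j|F_j|\le Cd^b$.

### 5.2. The half-line

Let $J\ge0$ be the least integer with $\lambda+2J\ge b$. Let $S_j$ be the Taylor polynomial at $0$, of degree less than $2J$, of the even function $g_j$. By (9),
$$
\sum_{2^j\le x}|F_j-wS_j|(x)\le C\sum_{2^j\le x}\Big(2^{jb}+\sum_{i<J}2^{j(b-\lambda-2i)}x^{\lambda+2i}\Big)\le Cx^b.
$$
For $2^j>x$, Taylor's theorem gives $|F_j-wS_j|(x)\le C2^{j(b-\lambda-2J)}x^{\lambda+2J}$. If $b\notin\mathcal R$, these terms also sum to at most $Cx^b$, so $S(a,b)$ holds.

Now let $b=\lambda+2J$, and let $c_j$ be the coefficient of $x^{2J}$ in $g_j$. Then $|F_j-wS_j-c_jx^b|\le C4^{-j}x^{b+2}$. Consequently
$$
F:=\sum_j\big(F_j-wS_j-\mathbf 1_{j\ge0}\,c_jx^b\big)
=x^b\sum_jc_j\big(\mathbf 1_{2^j>x}-\mathbf 1_{j\ge0}\big)+O(x^b).\tag{12}
$$

To compute $c_j$, let $e_i(t)$ be the Taylor coefficient of $x^{2i}$ in $x^{-\lambda}W_tf$. The explicit Bessel heat kernel [2, §2] and the heat equation give
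$$
e_0(t)=\frac{2(4t)^{-\lambda-1/2}}{\Gamma(\lambda+\frac12)}\int_0^\infty y^\lambda e^{-y^2/4t}f(y)\,dy,
\qquad e_i'=4(i+1)(i+\lambda+\tfrac12)\,e_{i+1}.
$$
Thus $c_j=\int_{4^j}^{4^{j+1}}c(t)\,dt/t$, where
$$
c(t)=\frac{(-1)^J\,\Gamma(\lambda+\frac12)}{4^JJ!\,\Gamma(\lambda+J+\frac12)\,\Gamma(m-z)}\;t^{m-z}(-\partial_t)^{m+J}e_0(t).
$$

Put $\varphi(y)=y^{-a}f(y)$, so that $|\varphi|\le1$. Since $z+J=(a-\lambda)/2$, differentiation under the integral sign gives
$$
c(t)=\int_0^\infty H(v)\,\varphi(v\sqrt t)\,\frac{dv}v,\qquad H(v)=v^{a+\lambda+1}q(v^2)e^{-v^2/4},
$$
where $q$ is a polynomial independent of $f$. In particular, $c$ is bounded.

To find $\int H\,dv/v$, take $f=y^a$. Then $e_0=(4t)^{z+J}\Gamma(\frac{a+\lambda+1}2)/\Gamma(\lambda+\frac12)$, and
$$(-\partial_t)^{m+J}t^{z+J}=\frac{\Gamma(m-z)}{\Gamma(-z-J)}\,t^{z-m}.$$
It follows that $\int H\,dv/v=\kappa/2$.

For general $f$, the sum on the right of (12) equals, up to $O(1)$,
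$$
\int_{x^2}^1c(t)\frac{dt}t=2\int_0^\infty H(v)\int_{vx}^v\varphi(y)\frac{dy}y\,\frac{dv}v
=\kappa\int_x^1\varphi(y)\frac{dy}y+O(1).
$$
The last step holds because changing the inner limits to $x$ and $1$ costs at most $2|\log v|$. This proves the estimate in part 3.

If $a\in\mathcal R$, then $\kappa=0$ and $S(a,b)$ holds.

If $a\notin\mathcal R$, then $\kappa\ne0$. When the integral in part 3 is bounded, $F\in C^b_+$ by (1). Conversely, suppose $F+p\in C^b_+$ with $p\in\mathcal P$. Then $|p|\le Cx^b(1+|\log x|)$ on $(0,\infty)$. So $p$ is a multiple of $x^b$, and the integral is bounded.

The integral is unbounded for $f=x^a\in C^a_+$, so $S(a,b)$ fails in this case. This proves parts 1 and 3.

### 5.3. The case $z\in\mathbb N_0$

Let $\mathcal C^s$ denote the usual Hölder–Zygmund space. The Campanato characterization gives
$$
\|f\|_{C^s_+}\asymp\sup_{x\in\Omega}d(x)^{-s}\big\|f\big(x+\tfrac12d(x)\,\cdot\,\big)\big\|_{\mathcal C^s(B(0,1))}.
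$$
After this rescaling, the coefficients of $d(x)^2L$ have uniformly bounded derivatives of each order. So the differential operator $L$ maps $C^{s+2}_+$ boundedly into $C^s_+$ for $s>0$.

For $f\in C^{s+2}_+$ we have $|f|+d|\nabla f|\le Cd^{s+2}$. For $\phi\in\mathcal Z$, the function $|\phi|+d|\nabla\phi|$ is bounded and rapidly decreasing. Green's formula on $\{d>\varepsilon\}$, with $\varepsilon\to0$, gives $\int(Lf)\phi=\int fL\phi$. Iterating $z$ times proves $S(a,b)$.

### 5.4. Failure for $n\ge2$, $b\ge\lambda_*$ and $z\notin\mathbb N_0$

Every root is conjugate to a simple root, so some simple root $\beta$ has $\lambda_\beta=\lambda_*$. Let $\Sigma$ be the relative interior of the facet $\overline\Omega\cap\beta^\perp$. Near each point of $\Sigma$ we have $d(x)=\beta\cdot x$ and $w\asymp d^{\lambda_*}$. Since $n\ge2$, the set $\Sigma$ contains a ray, and $N>2$.

*Case $b>\lambda_*$.* Choose $\ell\in\mathbb N_0$ such that $\zeta=z+\ell\ge-1$ and $\zeta\notin\mathbb N_0$. Take a nonzero $\psi\in C_c^\infty(\Omega)$ with $\psi\ge0$, and put $f=L^\ell\psi\in C^a_+$. For a positive integer $m>\zeta$, let
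$$F=\frac1{\Gamma(m-\zeta)}\int_0^\infty t^{m-\zeta}(-\partial_t)^mW_t\psi\,\frac{dt}t.$$
The integrand is at most $Cw\min(t^{m-\zeta},t^{-\zeta-N/2})$, and $\zeta+N/2>0$. By $(*)$ we have $F\equiv L^\zeta\psi$, that is, $F\equiv L^zf$.

Off the support of $\psi$, integration by parts gives $F=wh/\Gamma(-\zeta)$, where
$$h(x)=\int_0^\infty t^{-\zeta-1}\int_\Omega k_t(x,y)\psi(y)w(y)\,dy\,dt.$$
By (2), $h$ is continuous and positive on $\overline\Omega\setminus\operatorname{supp}\psi$, and it tends to $0$ at infinity.

Suppose $F+wP=O(d^b)$ for a polynomial $P$. Dividing by $w$ and approaching $\Sigma$ gives $P=-h/\Gamma(-\zeta)$ on $\Sigma$. Along a ray in $\Sigma$, the polynomial $P$ is then nonzero and tends to $0$, which is impossible.

*Case $b=\lambda_*$.* Fix $x_0\in\Sigma$. Let $f=\eta\,d^a$, where $\eta\ge0$ is smooth, equals $1$ near $x_0$, and has small support. Then $|\partial^\gamma f|\le C_\gamma d^{a-|\gamma|}$, so $f\in C^a_+$.

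Evaluate (10) at $x=x_0+\varepsilon\beta$. The terms with $j\ge0$ contribute $O(w(x))=O(\varepsilon^b)$. The times $t<\varepsilon^2$ contribute $O(\varepsilon^b)$ by Lemma 7. On $[\varepsilon^2,1]$ integrate by parts $m$ times; the boundary terms are $O(\varepsilon^b)$ by (5). Thus
$$F(x)=\frac1{\Gamma(-z)}\int_{\varepsilon^2}^1t^{-z-1}W_tf(x)\,dt+O(\varepsilon^b).$$

The integrand is nonnegative. Let $t_0$ be small and fixed. For $\varepsilon^2\le t\le t_0$, integrate the lower bound in (2) over $B(x_0+2\sqrt t\,\beta,\sqrt t)$ to get
$$W_tf(x)\ge c(\varepsilon/\sqrt t)^{\lambda_*}t^{a/2}=c\,\varepsilon^bt^z.$$
Hence $|F(x)|\ge c\,\varepsilon^b\log(1/\varepsilon)$ for small $\varepsilon$. Every $p\in\mathcal P$ is $O(\varepsilon^b)$ at $x$, so $F+p\notin C^b_+$.

In both cases Lemma 5(a) shows that $S(a,b)$ fails. ∎

## 6. Proof of Corollary 3

Normalize the given function to have norm $1$.

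(a) By (5), $\int_0^\infty|W_tf|\,t^{\sigma-1}dt\le Cd^s$. By Fubini's theorem and $(*)$, the integral in the statement represents $L^{-\sigma}f$. By Lemma 5(a,c), it equals the representative in $C^s_+$ given by Theorem 1.

(b) Fix $x\in\Omega$, and write $d=d(x)$ and $v(t)=W_tu(x)$. From $W_tw=w$ and (3) we get $v(0+)=u(x)$.

Choose $\theta$ with $\sigma<\theta<\min(1,s/2)$. Lemma 7 gives $|v^{(m)}(t)|\le Ct^{s/2-m}$ for $m=D_s$, and (5) gives $|v^{(j)}(d^2)|\le Cd^{s-2j}$. Integrating successively from $d^2$, we find
$$|v^{(j)}(t)|\le Cd^{s-2\theta}t^{\theta-j}\qquad(0<t\le d^2,\ \ j=m,\dots,1).$$
So $|v(t)-u(x)|\le Cd^{s-2\theta}t^\theta$ for $t\le d^2$. For $t\ge d^2$ we use (5) and $\alpha<\lambda_*$. Together these give
$$\int_0^\infty|W_tu-u|\,t^{-1-\sigma}dt\le Cd^\alpha.$$
As in (a), the integral in the statement is the unique representative of $L^\sigma u$ in $C^\alpha_+$, and Theorem 1 bounds its norm.

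By this uniqueness, the operator is onto exactly when $S(\alpha,s)$ holds. For $n=1$ we have $\alpha\notin\mathcal R$ and $s<\lambda+2$, so the condition is $s\ne\lambda$. For $n\ge2$ it is $s<\lambda_*$. In these cases Lemma 5(c) gives injectivity, and Theorem 1 bounds the inverse. ∎

## 7. Proof of Theorem 4

**Step 1: tails.** From (2) and $v_t\ge t^{N/2}$,
$$
\int_1^\infty|t^j\partial_t^j\partial_x^\gamma k_t(x,y)|\,\frac{dt}{t^{1+\sigma}}\le C(1+|x-y|)^{-N-2\sigma}\qquad(x,y\in\overline\Omega).\tag{13}
$$
For $\phi\in\mathcal S_\lambda$ and an integer $j>\sigma$, write
$$L^\sigma\phi=\frac1{\Gamma(j-\sigma)}\int_0^\infty t^{j-\sigma}L^jW_t\phi\,\frac{dt}t.$$
For $t\ge1$ use (13). For $t\le1$, put $L^j$ on $\phi$ and use $k_t(x,y)w(x)^2\le Ct^{-n/2}e^{-c|x-y|^2/t}$. This yields
$$|L^\sigma\phi(y)|\le\mathfrak p(\phi)\,w(y)(1+|y|)^{-N-2\sigma}$$
for a continuous seminorm $\mathfrak p$ on $\mathcal S_\lambda$.

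Define $T\phi=\int uL^\sigma\phi-\int f\phi$. After enlarging $\mathfrak p$, we have $|T\phi|\le(\|u\|_*+\|f\|_\infty)\,\mathfrak p(\phi)$. By hypothesis, $T$ vanishes on test functions compactly supported in $U$.

**Step 2: a parametrix.** Put $m=D_\alpha$ and $\nu=m+\sigma$, and define
$$
\Psi(\mu)=\frac1{\Gamma(\nu)}\int_0^1t^\nu\mu^me^{-t\mu}\frac{dt}t,\qquad
\Theta(\mu)=1-\mu^\sigma\Psi(\mu)=\frac1{\Gamma(\nu)}\int_1^\infty(t\mu)^\nu e^{-t\mu}\frac{dt}t.
$$
The operator $\Psi(L)$ preserves $\mathcal S_\lambda$. Choose an invariant $\chi\in C_c^\infty(U)$ equal to $1$ near $\overline V$. For $\phi\in C_c^\infty(V\cap\Omega)$,
$$\int u\phi=\int f\,\Psi(L)\phi+T\big((1-\chi)\Psi(L)\phi\big)+\int u\,\Theta(L)\phi.\tag{14}$$

The first term is $\int F\phi$, where $F=\sum_{j<0}F_j$ is formed as in §4 with $a=\alpha$ and $z=-\sigma$. The bound (9) and the proof of (11) give $[F]_{\alpha+2\sigma}+\|F\|_\infty\le C[f]_\alpha$.

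For the second term and $x\in V$, set
$$\psi_x(y)=\frac{(1-\chi(y))\,w(y)}{\Gamma(\nu)}\int_0^1t^\nu(-\partial_t)^mk_t(x,y)\,\frac{dt}t.$$
The set $V$ has positive distance from $\operatorname{supp}(1-\chi)$. By (2), the map $x\mapsto\psi_x$ is therefore smooth from $V$ into $\mathcal S_\lambda$, with all derivatives bounded. So the second term equals $\int wh_1\phi$, where $h_1(x)=T\psi_x$ satisfies the bounds claimed for $h$.

For the third term, fix an integer $l>\nu$. Insert
$$\mu^\nu e^{-t\mu}=\frac1{\Gamma(l-\nu)}\int_t^\infty(\tau-t)^{l-\nu-1}\mu^le^{-\tau\mu}\,d\tau$$
into $\Theta$ and interchange the integrals. The result is
$$\Theta(\mu)=e^{-\mu}\sum_{i<l}\frac{\mu^i}{i!}-\int_1^\infty\varrho(\tau)(\tau\mu)^le^{-\tau\mu}\frac{d\tau}\tau,$$
where
$$0\le\varrho(\tau)=\frac1{\Gamma(\nu)\Gamma(l-\nu)}\int_0^{1/\tau}\theta^{\nu-1}(1-\theta)^{l-\nu-1}d\theta\le C\tau^{-\sigma}.$$
By (2) and (13), $\Theta(L)$ has a kernel $w(x)w(y)\vartheta(x,y)$ with $|\partial_x^\gamma\vartheta(x,y)|\le C_\gamma(1+|y|)^{-N-2\sigma}$ for $x\in V$. So the third term equals $\int wh_2\phi$, with $\|h_2\|_{C^j(V)}\le C_j\|u\|_*$.

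Now (14) gives $u=F+w(h_1+h_2)$ in $V\cap\Omega$, which is the first assertion.

**Step 3: the Harnack inequality.** Let $\sigma<1$, $f=0$ and $u\ge0$. Apply the first assertion on an invariant open set $V'$ with $V\Subset V'\Subset U$. Here $F=0$, so $u/w\le C\|u\|_*$.

Choose an invariant $\eta\in C_c^\infty(V')$ with $0\le\eta\le1$ and $\eta=1$ near $\overline V$. Then $u_1=\eta u$ belongs to $\mathcal S_\lambda$, and $|Lu_1|\le C\|u\|_*w$. Since $W_tw=w$ and $u\ge u_1$, we get
$$W_tu-u\ge W_tu_1-u_1\ge-Ct\|u\|_*w\qquad\text{in }V\cap\Omega.\tag{15}$$

Test the equation with $\phi\in C_c^\infty(V\cap\Omega)$, using
$$L^\sigma\phi=\frac1{\Gamma(-\sigma)}\int_0^\infty(W_t\phi-\phi)\,t^{-1-\sigma}dt.$$
Fubini's theorem applies to $u_1$ because $u_1\in\mathcal S_\lambda$. It applies to $u-u_1$ by (2) and (13), since that function vanishes near $\overline V$. Therefore
$$\int_0^\infty(W_tu-u)(x)\,t^{-1-\sigma}dt=0\qquad\text{for a.e. }x\in V\cap\Omega.\tag{16}$$

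For $x\in V\cap\Omega$ and $t\ge(1+|y|)^2$, the lower bound in (2) gives $k_t(x,y)\ge ct^{-N/2}$. Combining this with (15) and (16), we obtain for every $\delta\in(0,1)$
$$
c\,\|u\|_*w(x)\le\int_\delta^\infty W_tu(x)\,\frac{dt}{t^{1+\sigma}}
\le\frac{u(x)}{\sigma\delta^\sigma}+C\delta^{1-\sigma}\|u\|_*w(x).
$$
Choosing $\delta$ with $C\delta^{1-\sigma}\le c/2$ gives $u\ge c'\|u\|_*w$ in $V\cap\Omega$. ∎
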